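\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\MaxTrop}{MaxTrop}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\conv}{conv}
\newcommand{\K}{\mathbb K}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\Cu}{\mathcal C_u}
\newcommand{\TS}{\Trop(\Sing_\K(\Delta))}
\newcommand{\MS}{\MaxTrop(\Sing_\K(\Delta))}

\title[Singular tropical curves and the nearest vertex]
{Singular tropical curves and the vertex nearest to the singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

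\begin{document}
\maketitle

\section{Introduction}

The purpose of this note is to give a short and elementary proof of the
classification of singular plane tropical curves due to H.~Markwig,
T.~Markwig and E.~Shustin (\cite[Section 4]{MMS}). They show that on a
curve of maximal dimensional type the singular point sits at a crossing,
at a vertex of multiplicity $3$, or in a restricted position on an edge
of weight $2$. We deduce all these cases, metric conditions included,
from one property of the vertex nearest to the singular point. The tools
are the ultrametric inequality and Pick's formula.

Let $\Delta\subset\R^2$ be a two-dimensional convex lattice polygon, and
put $\A=\Delta\cap\Z^2$ and $s=\#\A$. Let $\K$ be an algebraically closed
field with a non-trivial valuation $\val:\K^*\to\R$. We write
$\Sing_\K(\Delta)\subset\K^\A$ for the $(s-3)$-dimensional space of
Laurent polynomials $f=\sum_{(i,j)\in\A}a_{ij}x^iy^j$ with
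\[
  f(1,1)=\frac{\partial f}{\partial x}(1,1)
        =\frac{\partial f}{\partial y}(1,1)=0 .
\]
If no coefficient of $f$ vanishes, then $f$ has a vector of
\emph{heights} $u=(-\val(a_{ij}))\in\R^\A$. The closure of the set of
these vectors is $\TS$. The part of it on which all lattice points are
marked is called $\MS$ (see Section~\ref{sec-subdiv}).

The idea of the proof is visible in a small case.

\begin{example}
Over the Puiseux series, take $f=y^{-1}(y-1)^2+t\,x^{-1}(x-1)^2$. Its
tropical polynomial is $\max\{0,\,y,\,-y,\,x-1,\,-x-1\}$, and the origin
lies on an edge of weight $2$ with end points $(\pm1,0)$. The heights
$u_{1,0}$ and $u_{-1,0}$ are minus the distances from the origin to these
end points. The equation $\frac{\partial f}{\partial x}(1,1)=0$ reads
$a_{1,0}=a_{-1,0}$, and this is why the two distances agree.
\end{example}

In general, the end point of an edge which is nearest to the origin
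contributes a dominant term to a suitable derivative of $f$. A second
term has to cancel it. Unless the origin is the midpoint, that term can
only come from the same vertex. This is Proposition~\ref{prop-near} in
Section~\ref{sec-near}. In Section~\ref{sec-class} we count lattice
points and arrive at the classification, Theorem~\ref{thm-class}. Up to
that point there is no restriction on the characteristic.

The classification concerns the top-dimensional cones of $\MS$. This is
said in the introduction of \cite{MMS} and used in the proof there, but
it is not repeated in the displayed theorem. We state it explicitly,
since the list is false without it (Remark~\ref{rem-needed}). We assume
no genericity inside these cones. Section~\ref{sec-lift} is a complement,
not used in the proof of Theorem~\ref{thm-class}. It shows, in residue
characteristic zero, that Proposition~\ref{prop-near} describes $\MS$
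exactly, on cones of every dimension, and that $\MS$ has the expected
dimension.

The proof in \cite{MMS} describes $\TS$ as a Bergman fan, classifies the
maximal flags of flats of a Gale dual, compares them with cones of the
secondary fan, and solves for the vertices case by case. That method has
been extended to surfaces (\cite{MMS2}) and to real curves (\cite{Ju}).
The work closest to ours is that of Dickenstein and Tabera (\cite{DT}),
who replace flags of flats by tropical Euler derivatives; see \cite{Ta}
for positive characteristic. Our Lemma~\ref{lem-cancel} is a form of the
easy half of \cite[Theorem 2.9]{DT}. The condition for a vertex to be
singular, and the fact that along a multiple edge only one derivative
matters, are also theirs (\cite[Theorem 3.4, Corollary 3.5 and
Proposition 3.6]{DT}). Kalinin (\cite{Ka}) uses the same kind of
cancellation for points of higher multiplicity.

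Along an edge, the criterion of \cite{DT} compares all heights off a
line. Our first simplification is to read off bounds for all these
heights from the two ends of the edge, which leaves a condition on a
single polygon. The second is to bound the number of lattice points of
every polygon by five before the case distinction starts. We then need no
matroids, tropical bases or secondary fans, and no system of equations
for a vertex has to be solved.

\section{Marked subdivisions and their dual tropical curves}
\label{sec-subdiv}

We fix notation and recall the standard duality (see e.g.\
\cite[Prop.\ 3.11]{Mi}). For $u\in\R^\A$ and $p=(x,y)\in\R^2$ let
\[
  F_u(p)=\max\{u_{ij}+ix+jy \mid (i,j)\in\A\},
\]
and let $M(p)\subset\A$ be the set where the maximum is attained. The
tropical curve $\Cu$ consists of the points $p$ with $\#M(p)\ge2$. If $u$
is the vector of heights of $f$, then $\Cu$ is the tropicalisation of
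$\{f=0\}$, by Kapranov's theorem (\cite[Theorem 2.1.1]{EKL}).

The sets $\conv M(p)$ form a subdivision $T$ of $\Delta$. They are the
projections of the upper faces of $\conv\{(m,u_m)\mid m\in\A\}$. A vertex
$v$ of $\Cu$ is dual to the polygon $Q=\conv M(v)$. An edge $E$, which we
always take to be closed, is dual and orthogonal to the segment
$e=\conv M(p)$, where $p$ is an interior point of $E$. The end points of
$E$ are dual to the polygons with side $e$, so $E$ has one end point if
$e\subset\partial\Delta$ and two otherwise. The \emph{weight} of $E$ is
the lattice length of $e$. The \emph{multiplicity} of a $3$-valent vertex
is the normalised area, i.e.\ twice the Euclidean area, of its triangle.

A point $m\in\A$ is \emph{marked} if $(m,u_m)$ lies on an upper face. If
all points are marked, then $M(p)$ contains every lattice point of
$\conv M(p)$. We use this throughout.

\begin{definition}
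For a subdivision $T$, let $X_T$ be the set of all $u\in\TS$ which induce
$T$ and for which all points of $\A$ are marked. The union of the $X_T$
is $\MS$. We call $T$ \emph{top-dimensional} if $X_T$ has codimension $3$
in $\R^\A$.
\end{definition}

By \cite{BG}, the set $\TS$ is empty or a finite union of polyhedra of
codimension $3$. The $X_T$ are the strata used in \cite[Section 4]{MMS},
where one also divides by $(1,\ldots,1)\cdot\R$; this does not affect
codimensions. All we use about a top-dimensional $T$ is that finitely many
linear subspaces of codimension at least $4$ cannot cover $X_T$.

Pick's formula says that a lattice polygon with $I$ interior and $B$
boundary lattice points has normalised area $2I+B-2$. It has the
following well-known consequence. Distances from a side always refer to
the line through that side.

\begin{lemma}\label{lem-pick}
If $e$ is a side of a convex lattice polygon $Q$, then $Q$ contains a
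lattice point at lattice distance one from $e$.
\end{lemma}

\begin{proof}
Take a lattice point of $Q\setminus e$ at minimal distance from $e$.
Together with two consecutive lattice points of $e$ it spans a triangle
with no further lattice points, and hence of normalised area one.
\end{proof}

\section{The vertex nearest to the singular point}\label{sec-near}

The singularity enters the proof only through the next lemma.

\begin{lemma}[cf.\ {\cite[Theorem 2.9]{DT}}]\label{lem-cancel}
Let $u\in\TS$, let $\ell:\Z^2\to\Z$ be affine, and let $m\in\A$ satisfy
$\ell(m)=1$. Then there is a point $m'\in\A\setminus\{m\}$ with
$\ell(m')\ne0$ and $u_{m'}\ge u_m$.
\end{lemma}

\begin{proof}
The conclusion is a closed condition on $u$, so we may assume that $u$ is
the vector of heights of some $f\in\Sing_\K(\Delta)$. The equations for
$f$ are $\sum a_{ij}=\sum ia_{ij}=\sum ja_{ij}=0$. They give
$a_m=-\sum_{n\ne m}\ell(n)a_n$. Integers have non-negative valuation, so
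the ultrametric inequality yields $m'$.
\end{proof}

The conclusion of the lemma is unaffected by adding a constant to $u$ and
by affine automorphisms of $\Z^2$. The latter act linearly on $\Cu$, so
they preserve the origin and ratios of distances along an edge. We may
therefore choose lattice coordinates freely.

\begin{proposition}\label{prop-near}
Every $u\in\MS$ has the following two properties.
\begin{enumerate}
\item[(i)] The origin is a vertex of $\Cu$ or lies on an edge of weight
  at least $2$.
\item[(ii)] Let $E$ be an edge containing the origin, and let $v$ be an
  end point of $E$ which is strictly nearer to the origin than the other
  end point, if there is one. Let $e$ and $Q$ be dual to $E$ and $v$.
  Then $Q\setminus e$ contains at least two lattice points. If $v$ is not
  the origin, it contains two at lattice distance one from $e$.
\end{enumerate}
\end{proposition}

\begin{proof}
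(i) We have to show that the set $M(0)$ of highest points has at least
three elements. If $M(0)=\{m\}$, take $\ell=1$. If $M(0)=\{m,n\}$, then
$m-n$ is primitive, and we take $\ell$ with $\ell(m)=1$ and $\ell(n)=0$.
In both cases Lemma~\ref{lem-cancel} produces a further point of $M(0)$,
a contradiction.

(ii) We may assume that $e\subset\{i=0\}$, $Q\subset\{i\ge0\}$ and
$\max u=0$. As $E$ contains the origin, $u$ vanishes on $e$, the edge $E$
lies on the $x$-axis, and $F_u=0$ on $E$. Write $v=(d,0)$. Then
$F_u(v)=0$ means that
\begin{equation}\label{eq-height}
  u_{ij}\le-di\quad\text{for all }(i,j)\in\A,
  \qquad\text{with equality exactly for }(i,j)\in Q .
\end{equation}
By Lemma~\ref{lem-pick}, $Q$ contains a lattice point $m$ on the line
$\{i=1\}$, and $u_m=-d$. On $E$ we have $u_m+x\le F_u=0$, so $v$ is the
right end of $E$ and $d\ge0$. Lemma~\ref{lem-cancel} with $\ell(i,j)=i$
gives a point $m'=(i',j')\ne m$ with $i'\ne0$ and $u_{m'}\ge-d$.

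Suppose that $i'<0$. Then $e\not\subset\partial\Delta$, so $E$ has a
second end point $(-d',0)$, and $d'>d$ by assumption. From $F_u(-d',0)=0$
we get $u_{m'}\le d'i'\le-d'<-d$, a contradiction. Hence $i'\ge1$, and
\[
  -d\;\le\;u_{m'}\;\le\;-di'\;\le\;-d .
\]
Equality holds throughout. So $m'\in Q$ by \eqref{eq-height}, and $i'=1$
if $d>0$.
\end{proof}

\section{Classification of the singular tropical curves in the
top-dimensional cones}\label{sec-class}

Given $T$, let $V_T\subset\R^\A$ be the vector space of functions which
are affine on the lattice points of each polygon of $T$. It contains
$X_T$. Denote its codimension by $k$. Being affine on a polygon with $n$
lattice points amounts to $n-3$ independent conditions, so
\begin{equation}\label{eq-count}
  \#(Q\cap\Z^2)\le k+3\qquad\text{for every polygon $Q$ of $T$.}
\end{equation}
By a \emph{small trapezium} we mean a quadrangle with exactly five
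lattice points, three on one side and two at lattice distance one from
that side.

The two kinds of subdivisions in the next lemma are those treated in
\cite[Section 4]{MMS}. The dimension count appears there after the
classification; we run it first.

\begin{lemma}\label{lem-count}
If $T$ is top-dimensional, then either $k\le1$, or $k=2$ and one of the
polygons of $T$ is a small trapezium.
\end{lemma}

\begin{proof}
The vertex of $\Cu$ dual to $Q$ is minus the gradient of $u|_Q$. So each
vertex, and each midpoint of a bounded edge, is given by a linear map
$V_T\to\R^2$. This map is onto, because $V_T$ contains the linear
functions. Placing a given vertex or midpoint at the origin thus confines
$u$ to a subspace of codimension $k+2$ in $\R^\A$. If a given edge
contains the origin, then $u$ is constant on the dual segment, and so lies
in a subspace of codimension $k+1$.

For every $u\in X_T$ some edge contains the origin, whence $k+1\le3$. If
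$k=2$, then $k+2>3$, so for some $u\in X_T$ the origin is neither a
vertex nor a midpoint. Apply Proposition~\ref{prop-near} to the edge
through the origin and its nearest end point. We get a polygon with at
least three lattice points on a side and two at lattice distance one from
it. By \eqref{eq-count} it is a small trapezium.
\end{proof}

Now let $T$ be top-dimensional and let $u\in X_T$ be arbitrary. We label
the cases as in \cite{MMS}, and write (i) and (ii) for the two parts of
Proposition~\ref{prop-near}.

\begin{enumerate}
\item[(a)] \emph{$k\le1$, and the origin is a vertex.} The dual polygon
  $Q$ has at most four lattice points by \eqref{eq-count}, and by (ii)
  each side misses at least two of them. So there are exactly four, and
  all sides have lattice length one. If $Q$ is a triangle, the fourth
  point is interior, and the normalised area is $3$ by Pick's formula. If
  $Q$ is a quadrangle, any three of its vertices span a triangle of
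  normalised area one. Then opposite sides are parallel, and the vertex
  is a crossing of two edges.

\item[(b.1)] \emph{$k\le1$, and the origin is not a vertex.} By (i) it
  lies on an edge $E$ whose dual segment $e$ has at least three lattice
  points. By \eqref{eq-count}, a polygon with side $e$ has exactly three
  lattice points on $e$ and one off $e$. So $E$ has weight $2$ and its
  end points are $3$-valent. By (ii), $E$ cannot have a unique end point
  nearest to the origin. Hence $E$ is bounded and the origin is its
  midpoint.

\item[(b.2)] \emph{$k=2$, and $T$ contains a small trapezium $Q$.} Let
  $e$ be its side of length $2$, and let $v$ and $E$ be dual to $Q$ and
  $e$. The equations of $V_T$ are the affine relations among the lattice
  points of the individual polygons. Since $k=2$, the relations of $Q$
  span them all. So every relation of another polygon $Q'$ is supported
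  on the common face $Q\cap Q'$. The only proper face of $Q$ which
  carries a non-zero relation is $e$, and it carries just one up to
  scaling. Thus $Q'$ has three lattice points, unless $e$ is a side of
  $Q'$, in which case it has four.

  It follows that $E$ is the only edge of weight greater than one, and
  that every $Q'\ne Q$ is a triangle with a side which misses just one of
  its lattice points. By (ii), no vertex other than the $4$-valent vertex
  $v$ can be the origin. So the origin lies on $E$ by (i). If $E$ has a
  second end point, that point is $3$-valent, and by (ii) it is not
  strictly nearer to the origin than $v$.
\end{enumerate}

Together, these cases prove the theorem of Markwig, Markwig and Shustin.

\begin{theorem}\label{thm-class}
Let $f=\sum_{(i,j)\in\A}a_{ij}x^iy^j$ be singular at $(1,1)$. Suppose
that the heights $-\val(a_{ij})$ mark all lattice points of $\Delta$ and
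induce a top-dimensional subdivision. Then the position of the origin on
the tropicalisation of $\{f=0\}$ is one of the following:
\begin{itemize}
\item a crossing of two edges of weight one;
\item a $3$-valent vertex of multiplicity $3$ whose three edges have
  weight one;
\item the midpoint of an edge of weight $2$ with two $3$-valent end
  points;
\item a point of an edge of weight $2$ with one $3$-valent and one
  $4$-valent end point, lying in the closed interval between the
  $4$-valent vertex and the midpoint;
\item a point of an unbounded edge of weight $2$ with a $4$-valent end
  point. \qed
\end{itemize}
\end{theorem}

\begin{remark}\label{rem-needed}
It is not enough to assume that all lattice points are marked. Over the
complex Puiseux series,
\[
  (x+y-2)(x+2y-3)=x^2+3xy+2y^2-5x-7y+6
\]
has a node at $(1,1)$. All six heights are zero, so all lattice points
are marked. The tropical curve consists of three rays of weight $2$ from
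the origin, which is none of the five cases. Proposition~\ref{prop-near}
still applies to such curves.
\end{remark}

\section{Algebraic lifts and the dimension of the parameter space}
\label{sec-lift}

In this section the residue field of $\K$ has characteristic zero, as it
does for the complex Puiseux series. This is implicit in the use of the
real matroid of $\A$ in \cite{MMS}. We first prove the converse of
Proposition~\ref{prop-near}. It could be derived from \cite[Theorem
3.4]{DT}; we use instead the familiar parametrisation of a linear space
by a basis of maximal weight.

\begin{proposition}\label{prop-lift}
Suppose that $u\in\R^\A$ marks all lattice points and has properties
{\rm(i)} and {\rm(ii)} of Proposition~\ref{prop-near}. Then $u\in\MS$.
\end{proposition}

\begin{proof}
We claim that for every line $L$ the maximum of $u$ on $\A\setminus L$ is
attained at least twice. This is clear if $L$ misses two points of
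$M(0)$. If the origin is a vertex, every line does so by (ii). Otherwise
the origin is interior to an edge $E$, and by (i) the only exception is
the line through the dual segment $e$. Consider an end point of $E$ at
lattice distance $d$ from the origin, with dual polygon $Q$. Formula
\eqref{eq-height} holds for either end point, in the coordinates adapted
to it. With Lemma~\ref{lem-pick} it shows that the maximum of $u$ on the
open side of $L$ which meets $Q$ is $-d$, and is attained at all lattice
points of $Q$ at distance one from $e$. If the origin is the midpoint,
the two sides have the same maximum. If not, the claim follows from (ii).

Choose distinct $b_1,b_2\in M(0)$ and a highest point $b_3$ off the line
through them, and put $\A'=\A\setminus\{b_1,b_2,b_3\}$. Let
$\ell_1,\ell_2,\ell_3$ be the barycentric coordinates with respect to
these three points. Then $b_r$ maximises $u$ on $\{\ell_r\ne0\}$, so the
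claim gives
\[
  u_{b_r}=\max\{u_m\mid m\in\A',\ \ell_r(m)\ne0\},\qquad r=1,2,3 .
\]
On the other hand, $\Sing_\K(\Delta)$ is defined by the three equations
$a_{b_r}=-\sum_{m\in\A'}\ell_r(m)a_m$. For $m\in\A'$ choose $a_m$ with
$-\val(a_m)$ within $\varepsilon$ of $u_m$. The residue field is
infinite, so after multiplying the $a_m$ by general units the leading
terms do not cancel in any of the three sums. Non-zero rational numbers
have valuation zero, so $-\val(a_{b_r})$ is within $\varepsilon$ of
$u_{b_r}$. Letting $\varepsilon\to0$ gives $u\in\TS$.
\end{proof}

The last proposition confirms that the top-dimensional subdivisions index
precisely the strata of largest dimension in $\MS$.

\begin{proposition}
If $\MS$ is not empty, it has codimension $3$ in $\R^\A$.
\end{proposition}

\begin{proof}
We first find a set $Z\subset\A$ with $Z=\conv(Z)\cap\Z^2$ which consists
either of four points, no three collinear, or of three collinear points
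not all on one side of $\Delta$. By the claim in the previous proof,
every line misses at least two points of $\A$; in particular $s\ge4$.
Starting from $\A$, delete vertices of the convex hull one at a time
until four points remain. They contain a suitable $Z$, unless three
consecutive ones lie on a side of $\Delta$. In that case, by
Lemma~\ref{lem-pick}, we may assume that $\Delta\subset\{i\ge0\}$ and
that $\A$ contains $(0,0)$, $(0,\pm1)$ and $(1,0)$. It contains another
point $(i,j)$ with $i\ge1$, and by symmetry we may assume $j\ge0$. If
$j=0$, take $Z=\{(0,0),(1,0),(2,0)\}$. If $j\ge1$, the segment from
$(0,1)$ to $(i,j)$ passes through or above $(1,1)$. Then
$(1,1)\in\Delta$, and we take $Z=\{0,1\}^2$.

Next we use the standard placing construction. Delete the points of
$\A\setminus Z$ one at a time, each being a vertex of the current convex
hull. Set $u=0$ on $Z$ and put the points back in reverse order, each at
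a negative height so low that the upper faces built so far survive. Then
$M(0)=Z$, and each point outside $Z$ is a vertex of the subdivision, so
all points are marked. This remains true if we perturb the heights
outside $Z$ and add a constant. We obtain a family of dimension
$s-\#Z+1$.

If $\#Z=4$, this family lies in $\MS$ by Proposition~\ref{prop-lift}. If
$\#Z=3$, the origin lies on a bounded edge of weight $2$. Fix a non-zero
affine function $\ell$ vanishing on $Z$. Adding a suitable multiple of
$\ell$ to $u$ moves the midpoint of the edge to the origin, so the family
lies in $\MS+\R\ell$ by Proposition~\ref{prop-lift}. In both cases $\MS$
has dimension at least $s-3$, which is the dimension of $\TS$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BG}
Robert Bieri and J.~R.~J. Groves.
\newblock The geometry of the set of characters induced by valuations.
\newblock {\em J. Reine Angew. Math.}, 347:168--195, 1984.

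\bibitem{DT}
Alicia Dickenstein and Luis~F. Tabera.
\newblock Singular tropical hypersurfaces.
\newblock {\em Discrete Comput. Geom.}, 47:430--453, 2012.
\newblock Statements are numbered as in arXiv:1012.5812.

\bibitem{EKL}
Manfred Einsiedler, Mikhail Kapranov, and Douglas Lind.
\newblock Non-archimedean amoebas and tropical varieties.
\newblock {\em J. Reine Angew. Math.}, 601:139--157, 2006.

\bibitem{Ju}
Christian J\"urgens.
\newblock Real tropical singularities and Bergman fans.
\newblock arXiv:1802.01838, 2018.

\bibitem{Ka}
Nikita Kalinin.
\newblock The Newton polygon of a planar singular curve and its
subdivision.
\newblock {\em J. Combin. Theory Ser. A}, 137:226--256, 2016.
\newblock arXiv:1306.4688.

\bibitem{MMS}
Hannah Markwig, Thomas Markwig, and Eugenii Shustin.
\newblock Tropical curves with a singularity in a fixed point.
\newblock {\em Manuscripta Math.}, 137:383--418, 2012.
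\newblock arXiv:0909.1827.

\bibitem{MMS2}
Hannah Markwig, Thomas Markwig, and Eugenii Shustin.
\newblock Tropical surface singularities.
\newblock {\em Discrete Comput. Geom.}, 48:879--914, 2012.
\newblock arXiv:1106.2676.

\bibitem{Mi}
Grigory Mikhalkin.
\newblock Enumerative tropical algebraic geometry in $\mathbb R^2$.
\newblock {\em J. Amer. Math. Soc.}, 18:313--377, 2005.

\bibitem{Ta}
Luis~F. Tabera.
\newblock The tropical discriminant in positive characteristic.
\newblock arXiv:1403.1051, 2014.

\end{thebibliography}
\end{document}
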